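\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A short proof of a lower bound for eigenvalues]
{A short proof of a lower bound for\\ eigenvalues of a clamped plate problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Cheng and Wei for sums of
eigenvalues of a clamped plate problem. The proof uses no
rearrangement, and it yields larger constants in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\mathbf{R}^n$, $n\geq1$,
and $B_n$ is the volume of the unit ball. We write $V=V(\Omega)$ for
the volume of $\Omega$ and
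$$
I=I(\Omega)=\min_{a\in\mathbf{R}^n}\int_\Omega|x-a|^2dx
$$
for its {\it moment of inertia}. For an integer $k\geq1$, put
\begin{equation}\label{R}
R_k=\frac{2\pi}{(B_nV)^{\frac1n}}\,k^{\frac1n}.
\end{equation}

Consider first the eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of
the Dirichlet Laplacian on $\Omega$. Weyl's formula reads
$\lambda_k\sim R_k^2$ as $k\to\infty$. P\'olya \cite{P} obtained
$\lambda_k\geq R_k^2$ for tiling domains and conjectured it for all
domains. Li and Yau \cite{LY} (see also Berezin \cite{B}) established
the averaged inequality
$\frac1k\sum_{j=1}^k\lambda_j\geq\frac{n}{n+2}R_k^2$, and Melas
\cite{M} sharpened it to
\begin{equation}\label{melas}
\frac1k\sum_{j=1}^k\lambda_j\geq\frac{n}{n+2}R_k^2
+\frac{1}{24(n+2)}\frac VI .
\end{equation}

This paper concerns the {\it clamped plate problem}
\begin{equation}\label{plate}
\begin{cases}
\Delta^2u=\Gamma u & \text{in }\Omega,\\
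u=\dfrac{\partial u}{\partial\nu}=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. We understand \eqref{plate} weakly
in $H_0^2(\Omega)$, so the boundary need not be regular, and we list
the eigenvalues with multiplicity as
$0<\Gamma_1\leq\Gamma_2\leq\cdots$. The analogue
$\Gamma_k\sim R_k^4$ of Weyl's formula is due to Agmon \cite{A} and
Pleijel \cite{Pl}, and the analogue
$\frac1k\sum_{j=1}^k\Gamma_j\geq\frac{n}{n+4}R_k^4$ of the Li--Yau
inequality is due to Levine and Protter \cite{LP}. Cheng and Wei
\cite{CW1} found two further terms:
\begin{equation}\label{CW}
\begin{aligned}
\frac1k\sum_{j=1}^k\Gamma_j\geq{}&\frac{n}{n+4}R_k^4
+\left(\frac{n+2}{12n(n+4)}-\frac{1}{1152n^2(n+4)}\right)
\frac{n}{n+2}\frac VI R_k^2\\
&+\left(\frac{1}{576n(n+4)}-\frac{1}{27648n^2(n+2)(n+4)}\right)
\left(\frac VI\right)^2 .
\end{aligned}
\end{equation}

Refinements were given by Cheng and Wei \cite{CW2}, Yildirim Yolcu
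and Yolcu \cite{YY}, Ji and Xu \cite{JX}, and Ji and Luo \cite{JL}.
This line of work follows the scheme of Melas. One rearranges the
Fourier density of the first $k$ eigenfunctions and shows that the
rearrangement inherits a gradient bound. One then proves a moment
inequality for decreasing functions of one variable, and finally
removes the unknown maximum of the density by a monotonicity argument.
Ilyin \cite{I}, using a profile found by Kova\v{r}\'{\i}k, Vugalter
and Weidl \cite{KVW}, instead solved the rearranged minimization
problem exactly, in terms of the root of an equation of degree $n$.

Our purpose is to prove \eqref{CW} without any of these steps. We
compare the values of the density at two points of a ray, placed
symmetrically about the sphere of radius $R_k$. This gives the
following.

\begin{theorem}
For every bounded domain $\Omega\subset\mathbf{R}^n$ and every
$k\geq1$, the eigenvalues of \eqref{plate} satisfy
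\begin{equation}\label{main}
\frac1k\sum_{j=1}^k\Gamma_j\geq\frac{n}{n+4}R_k^4
+\frac{n}{(n+4)(n+5)}\frac VI R_k^2 .
\end{equation}
\end{theorem}

\begin{corollary}
Under the same assumptions,
\begin{equation}\label{cor}
\frac1k\sum_{j=1}^k\Gamma_j\geq\frac{n}{n+4}R_k^4
+\frac{1}{12(n+4)}\frac VI R_k^2
+\frac{1}{48(n+4)}\left(\frac VI\right)^2 .
\end{equation}
In particular, \eqref{CW} holds for all $n\geq1$ and $k\geq1$.
\end{corollary}

\begin{remark}
The Fourier density and its pointwise bound come from \cite{LY, LP},
and the idea of exploiting its Lipschitz continuity is due to Melas
\cite{M}. The identity \eqref{bath} below is the usual proof of the
bathtub principle \cite[Theorem 1.14]{LL}. Its remainder is also the
source of the improved eigenvalue bounds in \cite{FLP}, where it is
estimated by an uncertainty principle. A remainder of the same kind is
estimated ray by ray, for a different problem, in \cite{FL}. The
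estimate \eqref{lip} is a standard Hilbert space bound for the
expectation of a projection; here it halves the Lipschitz constant of
\cite{M}. What we add is the pairing argument of Lemma \ref{pair}.
\end{remark}

\section{Proof of results}

The lemma below says that a Lipschitz function cannot imitate the jump
of the characteristic function of a ball, and that this raises its
fourth moment.

\begin{lemma}\label{pair}
Let $0<\delta\leq R$, and let $h:\mathbf{R}^n\to[0,1]$ satisfy
$$
\int_{\mathbf{R}^n}h(z)\,dz=B_nR^n,\qquad
|h(z)-h(w)|\leq\frac{|z-w|}{2\delta}\quad\text{for all }z,w .
$$
Then
$$
\frac{1}{B_nR^n}\int_{\mathbf{R}^n}|z|^4h(z)\,dz
\geq\frac{n}{n+4}R^4+\frac{4n}{(n+4)(n+5)}\,\delta^2R^2 .
$$
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\{|z|<R\}$. Since
$h-\chi$ has integral zero and $(|z|^4-R^4)(h-\chi)\geq0$,
\begin{equation}\label{bath}
\begin{aligned}
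\int_{\mathbf{R}^n}|z|^4h\,dz-\frac{n}{n+4}B_nR^{n+4}
&=\int_{\mathbf{R}^n}(|z|^4-R^4)(h-\chi)\,dz\\
&=\int_{S^{n-1}}\int_0^\infty
|r^4-R^4|\,r^{n-1}\,|h-\chi|(r\theta)\,dr\,d\theta .
\end{aligned}
\end{equation}
Fix $\theta$, and pair the radii $r_\pm=R\pm\delta t$ for $0<t<1$.
The Lipschitz condition gives
$$
|h-\chi|(r_+\theta)+|h-\chi|(r_-\theta)
=h(r_+\theta)+1-h(r_-\theta)\geq1-t .
$$
Since $\delta\leq R$, we have $r_\pm\geq R(1-t)$. Hence, by the mean
value theorem,
$$
|r_\pm^4-R^4|\,r_\pm^{n-1}\geq4\delta t\,R^{n+2}(1-t)^{n+2}.
$$
Thus the part $|r-R|<\delta$ of the inner integral in \eqref{bath} is
at least
$$
4\delta^2R^{n+2}\int_0^1t(1-t)^{n+3}dt
=\frac{4\delta^2R^{n+2}}{(n+4)(n+5)} .
$$
Integrate over $S^{n-1}$, whose measure is $nB_n$, and divide by
$B_nR^n$.
\end{proof}

\begin{proof}[Proof of Theorem]
Translate $\Omega$ so that $I=\int_\Omega|x|^2dx$. We shall apply
Lemma \ref{pair} with $R=R_k$ and $\delta=\frac12\sqrt{V/I}$.

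Take real orthonormal eigenfunctions $u_1,\dots,u_k$ for
$\Gamma_1,\dots,\Gamma_k$, and let $P$ be the orthogonal projection of
the complex space $L^2(\Omega)$ onto their span. For
$z\in\mathbf{R}^n$, the function
$e_z(x)=V^{-1/2}e^{i\langle x,z\rangle}$ is a unit vector in
$L^2(\Omega)$. Define
$$
h(z)=\|Pe_z\|^2=\frac{(2\pi)^n}{V}\sum_{j=1}^k|\widehat u_j(z)|^2,
\qquad
\widehat u_j(z)=(2\pi)^{-\frac n2}\int_\Omega
u_j(x)e^{i\langle x,z\rangle}dx .
$$
Then $0\leq h\leq1$. Extended by zero, $u_j$ belongs to
$H^2(\mathbf{R}^n)$ and $\int|\Delta u_j|^2=\Gamma_j$. As
$(2\pi)^n/V=B_nR^n/k$, Plancherel's theorem gives
\begin{equation}\label{mom}
\int_{\mathbf{R}^n}h\,dz=B_nR^n,\qquad
\frac{1}{B_nR^n}\int_{\mathbf{R}^n}|z|^4h\,dz
=\frac1k\sum_{j=1}^k\Gamma_j .
\end{equation}

Next, the reflection $S=2P-\mathrm{Id}$ is an isometry, and
$(Se_z,e_z)=2h(z)-1$. Therefore
\begin{equation}\label{lip}
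\begin{aligned}
|h(z)-h(w)|
&=\tfrac12\bigl|(S(e_z-e_w),e_z)+(Se_w,e_z-e_w)\bigr|\\
&\leq\|e_z-e_w\|\leq\sqrt{I/V}\,|z-w|=\frac{|z-w|}{2\delta},
\end{aligned}
\end{equation}
where the last inequality follows from
$|e^{i\langle x,z\rangle}-e^{i\langle x,w\rangle}|\leq|x|\,|z-w|$.

It remains to check that $\delta\leq R$. At least half of the volume
of $\Omega$ lies outside the cube of volume $V/2$ centered at the
origin, and there $|x|\geq\frac12(V/2)^{1/n}\geq\frac14V^{1/n}$. So
$I\geq\frac1{32}V^{1+2/n}$. Also $R\geq\pi V^{-1/n}$, because
$B_n\leq2^n$ and $k\geq1$. Since $\pi^2>8$, we obtain
\begin{equation}\label{small}
4\delta^2=\frac VI\leq32\,V^{-\frac2n}\leq4R^2 .
\end{equation}
Now Lemma \ref{pair} and \eqref{mom} give \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary]
By $\frac{n}{n+5}\geq\frac16$ and \eqref{small},
$$
\frac{n}{n+5}\frac VI R_k^2
\geq\frac1{12}\frac VI R_k^2+\frac1{12}\frac VI R_k^2
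\geq\frac1{12}\frac VI R_k^2+\frac1{48}\left(\frac VI\right)^2 .
$$
Hence \eqref{main} implies \eqref{cor}. In \eqref{CW}, the
coefficient of $\frac VI R_k^2$ is less than $\frac1{12(n+4)}$, and
the coefficient of $(V/I)^2$ is less than $\frac1{576n(n+4)}$. Thus
\eqref{cor} implies \eqref{CW} term by term.
\end{proof}

\end{document}
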